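\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\kp}{\mathfrak{K}}
\newcommand{\vt}{\vartheta}
\newcommand{\bh}{\hat{\mathbf B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\TE}{\mathcal{T}(E)}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial Mappings and the Periodicity of a Single Recurrence Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a union of $g+1$ disjoint intervals. Chen, Griffin and Ismail showed that if both recurrence coefficients of the generalized Chebyshev polynomials on $E$ are periodic, then a polynomial maps each interval of $E$ onto $[-1,1]$. We prove that the coefficient $a_n$ alone suffices, and that the special weight is not needed. If a regular measure on $E$ has asymptotically $k$-periodic $a_n$, then such a mapping exists with degree at most $2^gk$, and $b_n$ is asymptotically periodic too. It follows that a discrete Schr\"odinger operator is periodic if and only if its spectrum is a finite union of intervals of capacity one, and that its period is then at most $2^g$. This settles a problem of VandenBoom. We also show that $g$ consecutive values of $a_n$ determine a reflectionless Jacobi matrix with spectrum $E$ up to $(g+1)!$ choices, and that both numbers are best possible.
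\end{abstract}

\section{Introduction and Preliminaries.}

The analogues of the Chebyshev polynomials on a union $E$ of several intervals go back to Akhiezer \cite{Akh}. Chen and Lawrence \cite{CL} expressed them, and their recurrence coefficients $a_n$ and $b_n$, through the Riemann theta function. In general these coefficients are only quasi-periodic. Periodicity is tied to polynomial mappings, as was shown by Geronimo and Van Assche \cite{GV} and by Peherstorfer \cite{Peh1}. For Akhiezer's polynomials the link is Theorem 4.1 of Chen, Griffin and Ismail \cite{CGI}: if the two sequences have period $\kp$, then a multiple of the polynomial of degree $\kp$ maps each interval of $E$ onto $[-1,1]$.

Later refinements also make assumptions on both sequences. Peherstorfer \cite{Peh2} described their joint limit points for measures of the Szeg\H{o} class. Remling \cite{Rem} proved that they are eventually periodic if both take finitely many values and the measure has an absolutely continuous part.

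Less is known when only $a_n$ is restricted, even in the case $a_n\equiv1$ of discrete Schr\"odinger operators. Killip and Simon \cite{KS} proved that such an operator with spectrum in $[-2,2]$ has zero potential, and the half-line counterpart is in \cite{DHKS}. VandenBoom \cite{Van} proved that a reflectionless discrete Schr\"odinger operator with at most two gaps is periodic. With more gaps he showed that the shift on the isospectral torus cannot be minimal, and he left periodicity open. He also raised the problem of constructing a reflectionless finite-gap Jacobi matrix with periodic $a_n$ and aperiodic $b_n$. Arroyo, Castro and Fillman \cite{ACF} then asked how many gaps can be closed for a potential of minimal period $p$. They found the answer for $p\le6$, and obtained the upper bound $p-3$ for $p\geq7$, $p\not\equiv2\pmod4$.

We show that the matrix sought by VandenBoom does not exist for any number $g$ of gaps, and that the reflectionless hypothesis can be replaced by a condition on the capacity. Our main result, Theorem \ref{main}, says that {\it a two-sided Jacobi matrix with $k$-periodic $a_n$ and spectrum in $E$ is periodic, with period at most $2^gk$, as soon as the capacity of $E$ does not exceed the geometric mean of the off-diagonal entries.} Theorem \ref{measure} deduces the extension of \cite[Theorem 4.1]{CGI} stated in the abstract. For the problem of \cite{ACF} we get the bound $p-1-\lceil\log_2p\rceil$, which is exact for $2\le p\le7$. The factor $2^g$ is attained for $g=1,2$. We have not determined the best factor for large $g$. Examples show that it is at least $2g$, and that it exceeds $2g$ when $g=3$.

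The rest of this section fixes notation and collects the known facts that we use. Section 2 treats theta functions that are constant along an arithmetic progression. In section 3 we recover a matrix from $g$ of its $a_n$. Section 4 contains the main theorems and the examples, and one computation is left to Appendix A.

As in \cite{CGI}, let
\[
E=[-1,\al_1]\cup[\bt_1,\al_2]\cup\dots\cup[\bt_g,1],\qquad
y^2=(x^2-1)\prod_{j=1}^g(x-\al_j)(x-\bt_j),
\]
where the intervals are disjoint and nondegenerate. The outer end points are a normalization, and statements that do not involve the polynomials $P_n$ below hold for every such union. We take $g\geq1$. For $g=0$ Theorems \ref{main} and \ref{measure} and their proofs remain valid with $\vt\equiv1$. Let $C$ be the logarithmic capacity of $E$ and $\omega$ its equilibrium measure.

The monic polynomials orthogonal with respect to a measure satisfy
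\begin{equation}\label{rec}
xu_n(x)=u_{n+1}(x)+b_{n+1}u_n(x)+a_nu_{n-1}(x).
\end{equation}
The symbol $P_n$ is reserved for the generalized Chebyshev polynomials, whose weight on $E$ is
\[
w(x)=\frac1\pi\sqrt{\frac{\prod_{j=1}^g(x-\al_j)}{(1-x^2)\prod_{j=1}^g(x-\bt_j)}}.
\]
The Jacobi matrix of bounded sequences $a_n>0$, $b_n\in\BR$ has entries $J_{nn}=b_n$ and $J_{n,n+1}=J_{n+1,n}=\sqrt{a_n}$. A two-sided matrix is reflectionless on a set if the boundary values of all diagonal entries of its resolvent are purely imaginary almost everywhere on that set. We write $\TE$ for the two-sided matrices that have spectrum $E$ and are reflectionless on $E$.

On the Riemann surface of $y$, take the $a$-cycles around the gaps. The period matrix is then $B=iY$ with $Y$ real and positive definite, and
\[
\vt(s)=\sum_{t\in\BZ^g}e^{-\pi(t,Yt)+2\pi i(t,s)}.
\]
By Poisson summation $\vt>0$ on $\BR^g$. The image of $\infty^+-\infty^-$ under the Abel map is represented by a real vector $\bh$. We have $\kp\bh\in\BZ^g$ exactly when the $\omega$-measure of every interval of $E$ is a multiple of $1/\kp$.

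\medskip\noindent
{\bf (A)} \cite[Chapters 8, 9]{Tes}. There is a bijection $z\mapsto J(z)$ from $\BR^g/\BZ^g$ onto $\TE$, with continuous coefficients, under which the shift $n\mapsto n+1$ becomes $z\mapsto z+\bh$. Moreover
\begin{equation}\label{an}
a_n(z)=C^2\,\frac{\vt(z+(n+1)\bh)\,\vt(z+(n-1)\bh)}{\vt(z+n\bh)^2}.
\end{equation}

\noindent
{\bf (B)} \cite[Chapter 8]{Tes}. For $J\in\TE$ the $(1,1)$ entry of $(x-J)^{-1}$ is $\prod_j(x-\ga_j)/y(x)$, with $\ga_j\in[\al_j,\bt_j]$. Hence
\begin{equation}\label{trace}
b_1=\frac12\sum_{j=1}^g(\al_j+\bt_j)-\sum_{j=1}^g\ga_j .
\end{equation}
The matrix is determined by the $\ga_j$ and a sign for each $\ga_j\in(\al_j,\bt_j)$. Let $J(z_0)$ be the matrix with $\ga_j=\al_j$ for all $j$. The recurrence coefficients of the $P_n$ are $a_n=a_n(z_0)$ for $n\geq2$ and $b_n=b_n(z_0)$ for $n\geq1$; see \cite{CL} and \cite[section 1]{CGI}.

\medskip\noindent
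{\bf (C)} \cite{Peh1}, \cite[section 4]{CGI}. The set $E$ is the inverse image of $[-1,1]$ under a polynomial of degree $\kp$ if and only if $\kp\bh\in\BZ^g$. In that case
\[
M_\kp=P_\kp/\Delta_\kp,\qquad \Delta_\kp=2C^{\kp},
\]
is such a polynomial, and it maps each interval of $E$ onto $[-1,1]$.

\medskip\noindent
{\bf (D)} \cite[Chapter 5]{Tes}. Consider an ergodic family of Jacobi matrices with $a_n$, $1/a_n$ and $b_n$ bounded. Its Lyapunov exponent satisfies the Thouless formula
\[
0\le L(x)=\int\log|x-t|\,d\rho(t)-\tfrac12\,\mathbb E\log a_0 ,
\]
where $\rho$ is a probability measure on the almost sure spectrum. By Kotani's theorem, almost every matrix of the family is reflectionless on $\{x\in\BR:L(x)=0\}$.

\section{Theta functions along an arithmetic progression}

For $\ep\in\{0,\frac12\}^g$ put
\[
\Theta_\ep(s)=\sum_{t\in\BZ^g+\ep}e^{-2\pi(t,Yt)+4\pi i(t,s)}.
\]
In the product of two theta series, replace the summation variables by half their sum and half their difference. This gives the classical addition formula
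\begin{equation}\label{add}
\vt(s+s')\,\vt(s-s')=\sum_{\ep}\Theta_\ep(s)\Theta_\ep(s').
\end{equation}
Matrix ranks derived from (\ref{add}) have been used to count torsion points on theta divisors \cite{APS}. We play such a rank bound against the positivity of the Fourier coefficients of $\vt$.

\begin{theorem}\label{theta}
Let $z,\nu\in\BR^g$, and suppose that $\vt(z+n\nu)$ has the same value for $n=0,1,\dots,2^{g+1}$. Then $m\nu\in\BZ^g$ for some $m$ with $1\le m\le2^g$.
\end{theorem}

\begin{pf}
Call the common value $\tau$, so that $\tau>0$. For $0\le j,l\le2^g$ take $s=z/2+j\nu$ and $s'=z/2+l\nu$ in (\ref{add}). Then
\[
\tau\,\vt((j-l)\nu)=\sum_\ep\Theta_\ep(z/2+j\nu)\,\Theta_\ep(z/2+l\nu).
\]
The sum has $2^g$ terms, so the matrix $[\vt((j-l)\nu)]$, of order $2^g+1$, is singular. If $(c_j)\ne0$ is a null vector, then
\[
0=\sum_{j,l}c_j\bar c_l\,\vt((j-l)\nu)=\sum_{t\in\BZ^g}e^{-\pi(t,Yt)}\Big|\sum_jc_je^{2\pi i(t,j\nu)}\Big|^2 .
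\]
Thus the measure $\sum_jc_j\delta_{j\nu}$ on $\BR^g/\BZ^g$ has all its Fourier coefficients equal to zero, and so it vanishes. This is possible only if two of the points $j\nu$, $0\le j\le 2^g$, coincide modulo $\BZ^g$.
\end{pf}

\begin{cor}\label{refl}
If some $J\in\TE$ has $a_{n+k}=a_n$ for all $n$, then $mk\bh\in\BZ^g$ for some $m$ with $1\le m\le2^g$.
\end{cor}

\begin{pf}
Let $J=J(z)$ and $f_n=\log\vt(z+n\bh)$, which is a bounded sequence. By (\ref{an}) the second difference of $f_{n+k}-f_n$ vanishes. Being bounded, $f_{n+k}-f_n$ is therefore a constant $c$. Since $f_{jk}=f_0+jc$ is bounded, $c=0$. Now apply Theorem \ref{theta} with $\nu=k\bh$.
\end{pf}

\section{Recovering a matrix from $g$ of the $a_n$}

In this section $z$ is complex, $\mathcal J=\BC^g/(\BZ^g+B\BZ^g)$ is the Jacobian, and
\[
\theta_n(z)=\vt(z+n\bh).
\]
We use standard facts about theta divisors, for which see \cite[Chapter 2]{GH}.

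\begin{lem}\label{nozero}
The functions $\theta_0,\theta_1,\dots,\theta_g$ have no common zero.
\end{lem}

\begin{pf}
By Riemann's theorem, $\mathcal J$ can be identified with the divisor classes of degree $g-1$ in such a way that the zeros of $\vt$ are the effective classes. Adding $\bh$ corresponds to adding $\infty^+-\infty^-$.

Let $\theta_0(z)=0$. Every conjugate pair of points $(x,y)+(x,-y)$ is equivalent to $\infty^++\infty^-$. So $z$ is the class of a divisor $D+i\infty^++j\infty^-$, where $i,j\geq0$ and $D$ is effective, consists of finite points, and contains no conjugate pair. Note that $j\le g-1$. Then $z+(j+1)\bh$ is the class of $D'-\infty^-$, where
\[
D'=D+(i+j+1)\infty^+ .
\]
The divisor $D'$ has degree $g$ and contains no conjugate pair. The divisor of a nonzero holomorphic differential is a sum of $g-1$ conjugate pairs, so it cannot contain $D'$. By the Riemann--Roch theorem, $D'$ is the only effective divisor in its class. As it does not contain $\infty^-$, the class of $D'-\infty^-$ is not effective. Hence $\theta_{j+1}(z)\neq0$.
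\end{pf}

\begin{theorem}\label{count}
Given positive numbers $a_1^*,\dots,a_g^*$, at most $(g+1)!$ matrices in $\TE$ satisfy $a_n=a_n^*$ for $n=1,\dots,g$.
\end{theorem}

\begin{pf}
Put $c_0=1$ and $c_n=a_1^*\cdots a_n^*/C^{2n}$. If $J(z)$ has the given coefficients, then $\theta_{n+1}/\theta_n=c_n\theta_1/\theta_0$ at $z$, by (\ref{an}). Therefore
\begin{equation}\label{sys}
u\,\theta_{n+1}(z)-c_nv\,\theta_n(z)=0,\qquad n=0,1,\dots,g,
\end{equation}
with $[u:v]=[\theta_0(z):\theta_1(z)]\in\mathbb P^1$.

For $t,t'\in\BZ^g$, the substitution $z\mapsto z+t'+Bt$ multiplies $\theta_{n+1}/\theta_n$ by $\chi(t)=e^{-2\pi i(t,\bh)}$, whatever the value of $n$. Let $\mathcal P$ be the quotient of $\BC^g\times\mathbb P^1$ by the maps
\[
(z,[u:v])\mapsto(z+t'+Bt,[u:\chi(t)v]).
\]
This is a $\mathbb P^1$-bundle over $\mathcal J$, and a projective manifold of dimension $g+1$. Each equation in (\ref{sys}) defines a divisor on $\mathcal P$. Let $Z$ be the intersection of these $g+1$ divisors. Since $\BR^g/\BZ^g$ embeds in $\mathcal J$, it is enough to show that $Z$ has at most $(g+1)!$ points.

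Consider a point of $Z$. If $u=0$, then $\theta_0,\dots,\theta_g$ vanish there. If $v=0$, then $\theta_1,\dots,\theta_{g+1}$ vanish. If $uv\neq0$ and $\theta_0=0$, then all of them vanish. Lemma \ref{nozero} excludes all three cases. So $\theta_0\neq0$ on $Z$, and $[u:v]$ is determined by $z$. Thus $Z$ projects injectively onto a compact subvariety of $\mathcal J\setminus\{\vt=0\}$. The theta divisor is ample, so its complement is affine, and $Z$ is finite.

It follows that the number of points of $Z$ is at most the intersection number of the $g+1$ divisors. Let $h$ be the cohomology class of $\{u=0\}$. Let $\eta$ be the class of $\{\theta_n=0\}$ in $\mathcal P$, which does not depend on $n$. The $n$th divisor is linearly equivalent to $\{u\theta_{n+1}=0\}$, so its class is $h+\eta$. Because $u\theta_1/(v\theta_0)$ is a meromorphic function on $\mathcal P$, the class of $\{v=0\}$ is also $h$. The sets $\{u=0\}$ and $\{v=0\}$ are disjoint, so $h^2=0$. Finally $\eta^{g+1}=0$, and $h\eta^g=g!$ is the self-intersection number of the theta divisor. Therefore
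\[
(h+\eta)^{g+1}=(g+1)\,h\eta^g=(g+1)!\,.
\]
\end{pf}

\begin{cor}\label{block}
Let $J\in\TE$. If one block of $g$ consecutive values of $a_n$ occurs at more than $(g+1)!$ positions, then $J$ is periodic and $\bh\in\mathbb Q^g$. In particular this is so if $a_n$ takes finitely many values.
\end{cor}

\begin{pf}
By Theorem \ref{count}, two of the corresponding shifts of $J$ are equal. Now use (A).
\end{pf}

\noindent
Remark 1. Neither number in Theorem \ref{count} can be lowered. The smooth map $z\mapsto(a_1(z),\dots,a_{g-1}(z))$ has infinite fibres near any point where its rank is maximal, so $g-1$ values do not suffice.

For the count, take $a_n\equiv1$ and let $b_n=Rv_n$ have period $p=g+1$. The discriminant $\delta$, that is, the trace of the monodromy matrix, satisfies
\[
R^{-p}\delta(R\xi)=\prod_{n=1}^p(\xi-v_n)+O(R^{-2}),
\]
where the error is a polynomial in $\xi$, $v$ and $1/R$. Apply the implicit function theorem at each permutation $v$ of $(1,\dots,p)$. For large $R$ this gives $p!$ real potentials with $\delta(x)=\prod_{j=1}^p(x-jR)$. They all lie in $\TE$ for the set $E=\{|\delta|\le2\}$, which has $p$ components. In this periodic case the bound $p!$ is classical; compare Friedland \cite{Fri}.

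\section{Polynomial mappings from one coefficient}

We now remove the assumption that $J$ is reflectionless. Following Damanik, Killip and Simon \cite{DKS}, we apply the mapping polynomial to the matrix itself. For $\kp=1$ the next lemma is the theorem of Killip and Simon quoted in section 1, and the alternating trial vectors in its proof come from \cite{DHKS}. Let $S$ denote the shift on $\ell^2(\BZ)$.

\begin{lem}\label{rigid}
Let $D$ be a real symmetric two-sided matrix with $\|D\|\le2$. Suppose that $D_{n,n+\kp}=1$ for all $n$, and that $D_{nl}=0$ for $|n-l|>\kp$. Then $D=S^\kp+S^{-\kp}$.
\end{lem}

\begin{pf}
Fix $r\in\BZ$. For $\ep=\pm1$ and a positive integer $N$ put
\[
\phi_j=\max(0,1-|j|/N),\qquad \Phi^\ep=\sum_j\ep^j\phi_j\,\delta_{r+j\kp}.
\]
Then
\[
\langle\Phi^\ep,(2-\ep D)\Phi^\ep\rangle=\sum_j(\phi_{j+1}-\phi_j)^2-\ep\sum_jD_{r+j\kp,r+j\kp}\,\phi_j^2 .
\]
These two numbers are nonnegative and their sum is $4/N$. Since $0\le2-\ep D\le4$, we obtain $\|(2-\ep D)\Phi^\ep\|^2\le16/N$. The matrix is banded, so we may let $N\to\infty$ in each row. This shows that $2-\ep D$ annihilates the sequence $\sum_j\ep^j\delta_{r+j\kp}$.

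Row $r$ now gives $D_{rr}=0$. A row $s$ with $r<s<r+\kp$ gives $D_{sr}+\ep D_{s,r+\kp}=0$ for both signs, and so $D_{sr}=0$. As $r$ was arbitrary, the lemma follows.
\end{pf}

\begin{theorem}\label{main}
Let $J$ be a two-sided Jacobi matrix with spectrum contained in $E$. Suppose that
\[
a_{n+k}=a_n\quad(n\in\BZ),\qquad a_1a_2\cdots a_k\geq C^{2k}.
\]
Then there is an integer $\kp=mk$, with $1\le m\le2^g$, such that $\kp\bh\in\BZ^g$ and $b_{n+\kp}=b_n$ for all $n$. Moreover $J\in\TE$ and $a_1\cdots a_k=C^{2k}$.
\end{theorem}

\begin{pf}
Let $X$ be the closure of the set of shifts of $J$ under coefficientwise convergence. It is compact and shift invariant, so it carries an ergodic probability measure. Coefficientwise convergence in $X$ implies strong convergence, so every element of $X$ has its spectrum in $E$. Its off-diagonal is a shift of that of $J$.

We begin with an argument from \cite{Sim}. The potential $\int\log|x-t|\,d\omega(x)$ equals $\log C$ for all $t\in E$. Hence (D) gives
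\begin{equation}\label{lyap}
\int_EL\,d\omega=\log C-\tfrac12\,\mathbb E\log a_0 .
\end{equation}
The left side is nonnegative. The right side is $\log C-\frac1{2k}\log(a_1\cdots a_k)\le0$. Thus $a_1\cdots a_k=C^{2k}$, and $L=0$ almost everywhere on $E$. By Kotani's theorem some $J'\in X$ is reflectionless on $E$. The spectrum of $J'$ then contains $E$, so $J'\in\TE$.

Corollary \ref{refl}, applied to $J'$, provides $\kp=mk$ with $m\le2^g$ and $\kp\bh\in\BZ^g$. Let $M_\kp$ be the polynomial in (C), and put $D=2M_\kp(J)$. The spectrum of $J$ lies in $E$, so $\|D\|\le2$. The entries of $D$ vanish for $|n-l|>\kp$. Since $k$ divides $\kp$,
\[
D_{n,n+\kp}=C^{-\kp}\sqrt{a_na_{n+1}\cdots a_{n+\kp-1}}=1 .
\]
By Lemma \ref{rigid}, $D=S^\kp+S^{-\kp}$. The $(n,n+\kp)$ entry of the identity $JD=DJ$ now reads $b_n=b_{n+\kp}$. So $J$ is periodic, $X$ consists of the shifts of $J$, and $J'\in\TE$ implies $J\in\TE$.
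\end{pf}

\begin{theorem}\label{measure}
Let $\mu$ be a probability measure with compact infinite support, all of whose accumulation points lie in $E$. Let $a_n$, $b_n$ be its recurrence coefficients in (\ref{rec}). Suppose that the limits
\[
a_j^*=\lim_{n\to\infty}a_{nk+j},\qquad j=1,\dots,k,
\]
exist and that $a_1^*\cdots a_k^*\geq C^{2k}$. Then there is an integer $\kp=mk$, with $1\le m\le2^g$, such that $E$ is the inverse image of $[-1,1]$ under $P_\kp/\Delta_\kp$, and each interval of $E$ is mapped onto $[-1,1]$. Furthermore $\lim_{n\to\infty}b_{n\kp+j}$ exists for every $j$.
\end{theorem}

\begin{pf}
Extend $a_j^*$ periodically. Consider the two-sided matrices obtained as limits of $(a_{l+nk},b_{l+nk})_l$ along subsequences $n\to\infty$. Such limits exist by compactness. Their spectra lie in the essential spectrum of the Jacobi matrix of $\mu$ \cite{LS}, hence in $E$, and their off-diagonals are given by $a^*$. By Theorem \ref{main} they belong to $\TE$, and $\kp\bh\in\BZ^g$ for some $\kp=mk$ with $m\le2^g$. The statement about $P_\kp$ follows from (C).

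By Theorem \ref{count} there are only finitely many of these limits, and by (A) each has period $\kp$. Hence the bounded sequence of vectors $(b_{n\kp+1},\dots,b_{n\kp+\kp})$ has finitely many limit points, and the differences of consecutive terms tend to zero. Such a sequence converges.
\end{pf}

\noindent
Remark 2. The inequality in Theorem \ref{measure} is automatic if $\mu$ is regular on $E$, that is, if $(a_1\cdots a_n)^{1/n}\to C^2$. This includes the weight $w$, and every measure on $E$ whose density is positive almost everywhere \cite{Sim}. The roles of $a_n$ and $b_n$ cannot be exchanged. Indeed, the equilibrium measure of a symmetric union of three intervals has $b_n\equiv0$, even when the masses of the intervals are irrational.

\medskip
For the generalized Chebyshev polynomials the hypothesis can be weakened further, and either sequence may be used.

\begin{theorem}\label{cheb}
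Let $a_n$, $b_n$ be the recurrence coefficients of the $P_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is the inverse image of $[-1,1]$ under a polynomial.
\item[(ii)] $a_n$ takes finitely many values.
\item[(iii)] Some block of $g$ consecutive terms occurs more than $(g+1)!$ times in $a_2,a_3,\dots$.
\item[(iv)] $b_n$ takes finitely many values.
\item[(v)] $b_{\kp+1}=b_1$ for some $\kp\geq1$.
\end{enumerate}
In case (v), $P_\kp/\Delta_\kp$ is a mapping polynomial.
\end{theorem}

\begin{pf}
By (A), (B) and (C), statement (i) implies (ii) and (iv). Clearly (ii) implies (iii), and (iii) implies (i) by Corollary \ref{block} and (C).

The points $n\bh$, $n\geq1$, come arbitrarily close to $\BZ^g$. So $b_{n+1}=b_1(z_0+n\bh)$ comes arbitrarily close to $b_1$, and (iv) implies (v). Finally, by (\ref{trace}) the function $b_1(z)$ attains its maximum only at $z_0$. So (v) forces $\kp\bh\in\BZ^g$, and (C) applies.
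\end{pf}

\noindent{\bf 4b. Discrete Schr\"odinger operators}

\begin{cor}\label{dso}
Let $(Hu)_n=u_{n+1}+u_{n-1}+b_nu_n$ on $\ell^2(\BZ)$, with $b_n$ real and bounded. Then $b_n$ is periodic if and only if the spectrum of $H$ is a finite union of nondegenerate intervals and has capacity one. If there are $g$ gaps, the minimal period is at most $2^g$. On the half-line, $b_n$ is asymptotically periodic whenever the essential spectrum is such a set.
\end{cor}

\begin{pf}
The spectrum of a periodic $H$ is the inverse image of $[-2,2]$ under the monic discriminant. It is therefore a finite union of intervals and has capacity one. The other statements are Theorems \ref{main} and \ref{measure} with $k=1$.
\end{pf}

In particular, an operator $H$ whose spectrum is contained in that of a periodic one is itself periodic. Also, a bounded aperiodic ergodic potential whose Lyapunov exponent vanishes on the spectrum must have infinitely many gaps. For otherwise the spectrum, which has no isolated points, would be a set $E$, and (\ref{lyap}) would give $C=1$.

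Neither condition in Corollary \ref{dso} can be dropped. The subcritical almost Mathieu operator is aperiodic and its spectrum has capacity one. An independent, uniformly distributed random potential is aperiodic and its spectrum is an interval.

A potential of minimal period $p$ has $p-1$ gaps, open or closed. By Corollary \ref{dso} the number of closed gaps is at most
\begin{equation}\label{closed}
p-1-\lceil\log_2p\rceil .
\end{equation}
For $p=2,\dots,6$ this equals the exact values $0,0,1,1,2$ found in \cite{ACF}.

We finish with two examples. First let $b_0=\lambda\neq0$, $b_g=-\lambda$, and $b_n=0$ at the other sites of a period of length $2g$. The cases $g=2,4$ appear in \cite{ACF}. Put $x=2\cos t$ and $U=\sin gt/\sin t$. Let $A$ be the free transfer matrix over $g$ sites. The two halves of the period have transfer matrices $A\pm\lambda F$, where $F$ has rank one and trace $U$. So the discriminant is
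\[
\delta=\operatorname{tr}A^2-\lambda^2\operatorname{tr}F^2=2\cos2gt-\lambda^2U^2,
\]
and
\[
\delta-2=(x^2-4-\lambda^2)\,U^2,\qquad \delta+2=(2\cos gt-\lambda U)(2\cos gt+\lambda U).
\]
The zeros of $\delta+2$ are simple, because those of $\cos gt$ and $U$ interlace. Hence the closed gaps are the $g-1$ zeros of $U$, and exactly $g$ gaps are open. Thus $m=2g$ occurs in Theorem \ref{main}, and the bound $2^g$ is attained for $g=1,2$.

This family might suggest that the period never exceeds $2g$, but that is false. Let $r$ be the real root of $r^3=r+1$, and take the potential of period $7$ with
\begin{equation}\label{seven}
b_0=4r^2-2,\qquad b_{\pm1}=0,\qquad b_{\pm2}=2r^2,\qquad b_{\pm3}=2r^2-2r-2 .
\end{equation}
Appendix A shows that three of its gaps are closed, and by (\ref{closed}) no more can be. So here $g=3$, and (\ref{closed}) is exact for $p=7$ too. Whether the largest possible period grows linearly in $g$ remains open.

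\bigskip
\noindent{\bf Appendix A}

\medskip
\noindent{\bf Closed gaps of the potential (\ref{seven})}

\medskip
The potential is symmetric about $n=0$ and about $n=7/2$. Let $u^\pm$ solve $u_{n+1}+u_{n-1}=(x-b_n)u_n$ with $u_3^\pm=1$ and $u_4^\pm=\pm1$. Then $u^+$ is even and $u^-$ is odd about $7/2$, and
\[
u_2^\pm=x-b_3\mp1,\qquad u_1^\pm=(x-b_2)u_2^\pm-1,\qquad u_0^\pm=xu_1^\pm-u_2^\pm .
\]
A solution is odd about $0$ if $u_0=0$, and even about $0$ if $(x-b_0)u_0=2u_1$. Put
\[
q(x)=x^2-(4r^2-r-2)x+r^2+r-4 .
\]
Since $r^2+r<4$, this polynomial has two distinct real zeros. Using $r^3=r+1$ we find $u_0^-=(x+r+1)q(x)$ and, modulo $q$,
\begin{align*}
u_1^+&\equiv(r-1)x+r^2-r-1,\\
u_0^+&\equiv(-4r^2+2r+4)x+2r^2+2r-6,\\
(x-b_0)u_0^+&\equiv2u_1^+ .
\end{align*}
At a zero of $q$, therefore, $u^+$ is even about both centres and $u^-$ is odd about both. Both solutions have period $7$, so the monodromy matrix is the identity.

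At $x=r^2-r-1$ we find
\[
u_1^+=r^2-1,\qquad u_0^+=0,\qquad u_1^-=-(r^2+2r+3),\qquad u_0^-=2r,
\]
and $(x-b_0)u_0^-=2u_1^-$. Each of $u^\pm$ is now even about one centre and odd about the other, so the monodromy matrix is minus the identity. These three points are distinct, and each is a closed gap.

\end{document}
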